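\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Form}{Form}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\gr}{gr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\APerf}{\mathrm{APerf}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PLie}[1]{\mathrm{Lie}^{\pi}_{#1,\Delta}}
\newcommand{\LL}{\mathbf{L}_R}
\newcommand{\LLs}{\mathbf{L}_R^{\mathrm{sm}}}
\newcommand{\QQ}{\mathcal{Q}_R}
\newcommand{\DD}{\mathcal{D}_R}
\newcommand{\loc}{[W^{-1}_{\mathrm{tame}}]}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
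\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fto}{\rightsquigarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Chain Models for Derived Partition Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deformations parametrised by simplicial commutative rings are classified by derived partition Lie algebras. The existing point-set model for these objects needs a coherent base ring, and consists of simplicial-cosimplicial modules with operations indexed by nested chains of partitions.

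We prove that over every commutative ring, derived partition Lie algebras are modelled by chain complexes with a single operation in each arity, defined on the Dold--Puppe divided powers. These complexes form a Quillen model category. They lead to minimal models and to a Maurer--Cartan formula for the associated deformation functors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In characteristic zero, the theorem of Lurie \cite{DAGX} and Pridham \cite{Pri} classifies formal moduli problems by $L_\infty$-algebras. After a shift, these are chain complexes $\fg$ with one operation $\Sym^r\fg\to\fg$ of degree $-1$ for each $r\geq 2$. Brantner and Mathew \cite{BM} extended the classification to all fields. For moduli problems defined on simplicial commutative rings, the classifying objects are \emph{derived partition Lie algebras}. Their monad $\PLie{k}$ is built $\infty$-categorically, by dualising cotangent complexes of trivial square-zero extensions.

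Brantner, Campos and Nuiten \cite{BCN} defined partition Lie algebras over coherent rings and found point-set models for them. In the spectral variant of the theory, their models are chain complexes. In the derived variant, they are simplicial-cosimplicial modules with an operation and a divided operation for every nested chain of partitions, and they form a semi-model category \cite[Theorem 5.42, Construction 5.43]{BCN}. To our knowledge this remains the only algebraic point-set model in the derived case; it is the one quoted in \cite{BMN}. The later operadic work \cite{LGR1,LGR2,RiL} concerns the spectral variant over a field.

Here we describe derived partition Lie algebras as chain complexes with operations, over an arbitrary commutative ring $R$.

To a chain complex $V$ one associates a simplicial-cosimplicial module $KV$. Its $s$-simplices correspond under Dold--Kan to the part of $\Hom(N_*\Delta^s,V)$ in degrees $\leq 0$. We call $V$ a \emph{derived partition $L_\infty$-algebra} if the coface $d^0$ of $KV$ has been deformed to a formal power series
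\[
\ell=d^0+\ell_2+\ell_3+\cdots
\]
which commutes with the simplicial operators and still satisfies the cosimplicial identities:
\[
s^0\ell=\id,\qquad s^{i+1}\ell=\ell s^i\ \ (i\geq 0),\qquad d^{i+1}\ell=\ell d^i\ \ (i\geq 1),\qquad d^1\ell=\ell\ell .
\]
Morphisms are chain maps $f$ such that $Kf$ commutes with $\ell$. We write $\LL$ for the resulting category.

\subsection{Statement of Results}
We first specify the $\infty$-category which is to be modelled.

\subsection*{Partition Lie algebras over a general ring}
A chain map $f$ is a \emph{tame weak equivalence} if $\Hom(P,f)$ is a quasi-isomorphism for every complex $P$ of projective modules. Over a field, this just means that $f$ is a quasi-isomorphism. Inverting these maps gives a stable $\infty$-category $\QQ$.

Let $\DD\subset\QQ$ consist of the duals of connective almost perfect modules. The adjunction between cotangent fibres and trivial algebras defines a monad $V\mapsto\cot(\triv V^\vee)^\vee$ on $\DD$. For coherent $R$, the $\infty$-category $\QQ$ is that of pro-coherent modules, and the derived partition Lie monad of \cite{BCN} is a sifted-colimit-preserving extension of this monad to $\QQ$. We show that such an extension exists and is unique for every $R$, and we denote it by $\PLie{R}$.

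\begin{theorem}[Chain models for derived partition Lie algebras I]\label{thmA}
Let $R$ be any commutative ring. The category $\LL$ has a combinatorial model structure in which the weak equivalences are the tame weak equivalences and the fibrations are the surjections. There is an equivalence of $\infty$-categories over $\QQ$
\[
\LL\loc\ \simeq\ \Alg_{\PLie{R}}(\QQ).
\]
\end{theorem}

\subsection*{Finitely many operations}
Each $\ell_r$ amounts to a map $\Tot\Gamma^rKV\to V$ of degree $-1$, where $\Gamma^r$ is the $r$-th divided power. The source has infinite rank even for $V=R$. However, it contracts onto a subcomplex $\Gamma^r_\Delta V$ which has finite total rank whenever $V$ does. For connective $V$, this is the complex of Dold and Puppe \cite{DP}. We fix one universal contraction, and call an algebra \emph{small} if its operations vanish on the image of the contracting homotopy.

\begin{theorem}[Chain models for derived partition Lie algebras II]\label{thmB}
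A small algebra is the same as a chain complex $V$ with maps
\[
m_r\colon\Gamma^r_\Delta V\longrightarrow V\qquad(r\geq 2)
\]
of degree $-1$ satisfying the identities \eqref{eq:small}, which express $dm_r+m_r\partial$ in terms of $m_2,\dots,m_{r-1}$. All assertions of Theorem \ref{thmA} hold for the category $\LLs$ of small algebras.
\end{theorem}

Over a field, the differential can be taken to be zero (Corollary \ref{cor:minimal}). A partition Lie algebra whose homotopy has finite total dimension is therefore described by finitely many structure constants in each arity.

\subsection*{Maurer--Cartan spaces}
Write $\fD(A)$ for the Koszul dual of a nonunital simplicial commutative algebra $A$. Over a field, the formal moduli problem of $\fg$ is $A\mapsto\Map(\fD(A),\fg)$, cf.\ \cite{BM}. Suppose that $A$ is almost free of finite type (Definition \ref{def:almostfree}). Let $\MC_s(\fg,A)$ be the set of families $x_c\in(K\fg)^c_s\mathbin{\widehat{\otimes}}A_c$ which are compatible with all codegeneracies and all cofaces other than $d^0$, and which satisfy
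\begin{equation}\label{eq:MC}
\ell(x_c)=(1\otimes d_0)\,x_{c+1}.
\end{equation}

\begin{theorem}[Maurer--Cartan formula]\label{thmC}
For $\fg\in\LL$ and $A$ as above, there is a natural equivalence $\Map(\fD(A),\fg)\simeq\MC_\bullet(\fg,A)$.
\end{theorem}

The use of Dold--Puppe functors cannot be traded for a dg-operad. In characteristic $p$, the monad $\PLie{k}$ is not the free algebra functor of any dg-operad, with or without divided powers (Proposition \ref{prop:nogo}).

\begin{remark}[Origins of the method]
Singling out $d^0$ is dual to working with the almost free simplicial algebras of Miller \cite{Mil} and Goerss \cite{Goe}. The functor $K$ is the functor $\mathrm{Res}$ of \cite[Section 5.1]{BCN}, and derived functors were extended to simplicial-cosimplicial modules by Illusie \cite[I.4]{Ill}. Pridham \cite{Pri} models formal moduli problems by simplicial-cosimplicial formal schemes and constructs minimal models in that setting. The pair $(KV,\ell)$ is a normal form for such an object, much as $L_\infty$-algebras are formal dg manifolds \cite{Kon}. What we add is that this normal form is an algebraic structure on $V$ whose monad is $\PLie{R}$. The passage to small algebras is an instance of homological perturbation. We only treat discrete base rings, and we do not consider the Lie algebroids of \cite{BMN}.
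\end{remark}

\subsection{Outline}
\textbf{Section \ref{sec:def}} translates deformations of $d^0$ into operations on chain complexes and describes small algebras. In \textbf{Section \ref{sec:htpy}}, we construct free algebras and a cobar construction. We use them to obtain the model structures, to prove monadicity over $\QQ$, and to compare $\LL$ with $\LLs$. \textbf{Section \ref{sec:koszul}} identifies the monad with $\PLie{R}$ and completes the proofs of the three theorems.

\section{Derived partition $L_\infty$-algebras}\label{sec:def}

This section is purely algebraic, and no module in it is assumed to be flat.

Throughout, $R$ is a commutative ring. Complexes are unbounded and homologically graded, and $\sigma_{\leq0}V$ is the subcomplex of $V$ in degrees $\leq 0$. A \emph{homotopy equivalence} of complexes is a chain homotopy equivalence. An inclusion or an increasing filtration of complexes is \emph{split} if it is split on underlying graded modules. A split inclusion with contractible cokernel is the inclusion of a direct summand of complexes. Passing to cones, we see that a filtered map between complexes with exhaustive split filtrations $0=F_0\subset F_1\subset\cdots$ is a homotopy equivalence if it is one on each graded piece. We will use this freely.

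\subsection{Formal maps}
For an $R$-module $M$, let $\gamma_r\colon M\to\Gamma^rM$ be the universal homogeneous polynomial law of degree $r$, and put $\Gamma M=\bigoplus_{r\geq1}\Gamma^rM$. The functor $\Gamma^r$ preserves filtered colimits and projective modules, and $\Gamma^r(M\oplus M')=\bigoplus_{a+b=r}\Gamma^aM\otimes\Gamma^bM'$. See \cite{Rob} for these facts.

\begin{definition}[Formal maps]
A \emph{formal map} $f\colon M\fto M'$ is a formal sum $\sum_{r\geq1}f_r$ of polynomial laws, with $f_r$ homogeneous of degree $r$. Formal maps are composed by substitution. We identify $f$ with the corresponding linear map $\Gamma M\to M'$, and write $\tilde f\colon\Gamma M\to\Gamma M'$ for the linear map with components $\gamma_r\circ f$.
\end{definition}

The linear map corresponding to $g\circ f$ is $g\tilde f$. Hence $f\mapsto\tilde f$ is a functor, which agrees with $\Gamma$ on linear maps.

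A module is \emph{weighted} if it comes with a decomposition $M=\bigoplus_{n\geq1}M(n)$. In this case $\Gamma M$ is weighted too. We write $M(<n)$ for the sum of the parts of weight $<n$. Any module can be placed in weight $1$, and then $(\Gamma M)(n)=\Gamma^nM$.

\begin{lemma}\label{lem:weights}
Let $f\colon M\fto M'$ be a formal map, with $M$ weighted.
\begin{enumerate}
\item The component $(\Gamma M)(n)\to\Gamma^{\geq2}M'$ of $\tilde f$ depends only on the restriction of $f$ to $(\Gamma M)(<n)$.
\item If $M'$ is weighted and $f$ does not raise weights, then neither does $\tilde f$, and taking weight-preserving parts commutes with $f\mapsto\tilde f$.
\end{enumerate}
\end{lemma}
\begin{proof}
After any extension of scalars, put $x=\sum_m t^mx_m$ with $x_m$ of weight $m$. Then $f(x)=\sum_{j\geq1}t^jy_j$, where $y_j$ is determined by the restriction of $f$ to $(\Gamma M)(j)$. The coefficient of $t^n$ in $\gamma_r(f(x))$ is the sum of the products $\prod_j\gamma_{\mu_j}(y_j)$ with $\sum\mu_j=r$ and $\sum j\mu_j=n$. Both claims can be read off from this.
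\end{proof}

\subsection{Formal cofaces}

\begin{notation}[Almost cosimplicial modules]
Let $\Delta_\perp\subset\Delta$ be the subcategory of maps preserving $0$. It is generated by all $s^i$ and by the $d^i$ with $i\geq1$. For $u\colon[c]\to[c']$, define $u^+\colon[c+1]\to[c'+1]$ by $u^+(0)=0$ and $u^+(j+1)=u(j)+1$.

An \emph{almost cosimplicial module} is a functor $X$ from $\Delta_\perp$ to $R$-modules. Its normalisation is $N^cX=\bigcap_{i<c}\ker(s^i)\subset X^c$. Its shift is $X[1]^c=\ker(s^0\colon X^{c+1}\to X^c)$, on which $u$ acts as $u^+$. Iterating gives $X[k]$, and $N^c(X[k])=N^{c+k}X$.
\end{notation}

\begin{lemma}\label{lem:DK}
We have $X^c=\bigoplus_\iota\iota(N^mX)$, where $\iota$ runs over the injections $[m]\to[c]$ in $\Delta_\perp$. The functor $N$ is an equivalence from almost cosimplicial modules to $\mathbb{N}$-graded modules.
\end{lemma}
\begin{proof}
As $s^0d^1=\id$, we have $X^{c+1}=d^1X^c\oplus X[1]^c$. An injection into $[c+1]$ in $\Delta_\perp$ has the form $d^1\iota$ if it misses $1$, and $\iota^+$ otherwise. The decomposition follows by induction on $c$, for all $X$ at once. For $x\in N^mX$, an operator $u$ kills $\iota(x)$ unless $u\iota$ is injective. Hence $N$ is fully faithful. It is essentially surjective by the usual Dold--Kan correspondence.
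\end{proof}

\begin{definition}[Cofaces]
A \emph{coface} on an almost cosimplicial module $X$ is a family of formal maps $\ell\colon X^c\fto X^{c+1}$ with $s^0\ell=\id$ and $\ell u=u^+\ell$ for all $u$ in $\Delta_\perp$. It is \emph{flat} if $\ell\ell=d^1\ell$.
\end{definition}

We record some immediate consequences. The cofaces with a given linear term $d^0$ are the sums $d^0+\ell_+$, where $\ell_+\colon\Gamma^{\geq2}X\to X[1]$ is any almost cosimplicial map. If $\ell$ is a coface on $X$, then $\tilde\ell$ is a linear coface on $\Gamma X$. Since $s^1=(s^0)^+$, both $s^0$ and $s^1$ kill $\ell\ell-d^1\ell$. Similarly, if $X$ and $Y$ carry cofaces and $f\colon X^c\fto Y^c$ are formal maps commuting with $\Delta_\perp$, then $s^0$ kills $\ell f-f\ell$. We thus obtain almost cosimplicial maps
\begin{equation}\label{eq:defects}
\ell\ell-d^1\ell\colon\Gamma X\to X[2],\qquad\qquad \ell f-f\ell\colon\Gamma X\to Y[1].
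\end{equation}

\begin{lemma}\label{lem:linear}
The rule $d^0\mapsto\delta=\sum_{i\geq0}(-1)^id^i$ is a bijection from linear cofaces on $X$ to families of linear maps $\delta\colon N^cX\to N^{c+1}X$. If $f\colon X\to Y$ is a map of almost cosimplicial modules with linear cofaces, then on $NX$ we have
\[
\delta^2=d^0d^0-d^1d^0,\qquad\qquad\delta f-f\delta=d^0f-fd^0 .
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:DK}, a linear coface is the same as a family of linear maps $d^0\colon N^cX\to X^{c+1}$ with $s^0d^0=\id$ and $s^jd^0=0$ for $j\geq1$. For $x\in N^cX$ and $i\geq1$, the element $s^jd^ix$ equals $x$ if $i\in\{j,j+1\}$, and is zero otherwise. So the conditions on $d^0$ say exactly that $\delta x$ is normalised. A linear coface satisfies all cosimplicial identities except possibly $d^0d^0=d^1d^0$, so the remaining terms of $\delta^2$ cancel as usual. The last formula is clear.
\end{proof}

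\subsection{Operations on chain complexes}
An \emph{sa-module} is a simplicial object $X=(X^c_s)$ in almost cosimplicial modules. Cofaces on sa-modules are always required to commute with the simplicial operators. Put
\[
\Tot X=\bigoplus_{s,c\geq0}N_sN^cX,
\]
with $N_sN^cX$ in degree $s-c$. Here $N_s$ is the quotient by the degenerate elements, and we write $b$ for the simplicial boundary. A linear coface on $X$ defines an operator $D=\delta+(-1)^cb$ of degree $-1$ on $\Tot X$. We have $D^2=\delta^2$, and $Df-fD=\delta f-f\delta$ for every map $f$ of sa-modules.

\begin{construction}[The functor $K$]
For a graded module $V$, let $KV$ be the sa-module with
\[
N^c(KV)_s=\Hom(N_*\Delta^s,V)_{-c}.
\]
Evaluation on the top simplex of $\Delta^s$ defines a map $\varepsilon\colon\Tot KV\to V$ of degree $0$. Each $(KV)^c_s$ is a finite sum of modules $V_n$, so $K$ preserves direct sums and filtered colimits.

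Any map $d\colon V\to V$ of degree $-1$ determines a linear coface $d^0$ on $KV$, by Lemma \ref{lem:linear} and the formula $\delta\varphi=d\varphi-(-1)^c\varphi\,\partial_{\Delta^s}$. For this coface we have $\varepsilon D=d\varepsilon$.
\end{construction}

\begin{lemma}\label{lem:adj}
Let $X$ be an sa-module and $k\geq0$. Normalising and composing with $\varepsilon$ gives a bijection from maps $X\to KV[k]$ to maps $\Tot X\to V$ of degree $-k$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:DK}, a map $X\to KV[k]$ is a family of simplicial maps
\[
N^cX\longrightarrow\textstyle\prod_j\Hom(N_j\Delta^\bullet,V_{j-c-k}).
\]
For a simplicial module $Y$, simplicial maps $Y\to\Hom(N_j\Delta^\bullet,M)$ correspond to linear maps from $Y\otimes_\Delta N_j\Delta^\bullet=N_jY$ to $M$.
\end{proof}

\begin{notation}[Pre-algebras]
Put $C_rV=\Tot\Gamma^rKV$ and $CV=\bigoplus_{r\geq1}C_rV$. These graded modules depend only on the graded module $V$. A \emph{pre-algebra} is a graded module $V$ with maps
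\[
d\colon V\to V,\qquad\qquad\lambda=(\lambda_r)_{r\geq2}\colon C_{\geq2}V\to V
\]
of degree $-1$, subject to no conditions. Morphisms are maps of degree $0$ commuting with $d$ and $\lambda$.
\end{notation}

By Lemma \ref{lem:adj}, giving $\lambda$ is the same as giving a coface $\ell$ on $KV$ with linear term $d^0$. The linear coface $\tilde\ell$ on $\Gamma KV$ then defines an operator $D$ on $CV$. Extending $\varepsilon$ and $\lambda$ by zero to all of $CV$, we have
\begin{equation}\label{eq:eD}
\varepsilon D=d\varepsilon+\lambda,\qquad\qquad\varepsilon D^2=d^2\varepsilon+d\lambda+\lambda D.
\end{equation}
By Lemma \ref{lem:linear}, the map $\varepsilon D^2$ corresponds to $\ell\ell-d^1\ell$ under Lemma \ref{lem:adj}. Since $d\lambda+\lambda D$ vanishes on $C_1V$, the coface $\ell$ is flat exactly when \eqref{eq:master} below holds. So the following agrees with the definition in the introduction.

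\begin{definition}[Derived partition $L_\infty$-algebras]
A \emph{derived partition $L_\infty$-algebra}, or simply an \emph{algebra}, is a pre-algebra satisfying
\begin{equation}\label{eq:master}
d^2=0\qquad\text{and}\qquad d\lambda+\lambda D=0.
\end{equation}
\end{definition}

For an algebra $V$ we have $D^2=0$. We then regard $C_{\geq2}V=CV/C_1V$ as a quotient complex, so that $\lambda\colon C_{\geq2}V[-1]\to V$ is a chain map.

For any pre-algebra, Lemma \ref{lem:weights} gives a decomposition $D=\partial+D'$, where $\partial$ preserves each $C_rV$ and depends only on $d$, while $D'$ lowers $r$. It also shows that on $C_nV$, the map $\lambda D'$ depends only on $d$ and $\lambda_2,\dots,\lambda_{n-1}$. If $V$ is a complex, we equip $C_rV$ with the differential $\partial$. The next lemma drives all of our inductions.

\begin{lemma}\label{lem:induct}
Let $V$ be a pre-algebra whose underlying graded module is weighted.
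\begin{enumerate}
\item On $(CV)(n)$, the map $\lambda D$ depends only on $\lambda$ and on the restriction of $d$ to $V(<n)$.
\item If $\varepsilon D^2$ vanishes on $(CV)(<n)$, then $\lambda D^2$ vanishes on $(CV)(n)$.
\item Let $f$ be a graded map from $V$ to another pre-algebra which commutes with $\lambda$, and which commutes with $d$ on $V(<n)$. Then $\lambda D\,C(f)=f\lambda D$ on $(CV)(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $(\Gamma KV)(<n)$, the coface $\ell$ depends only on the data listed in (1). On the same submodule, the hypothesis of (2) gives $\ell\ell=d^1\ell$, and that of (3) gives $\ell\circ Kf=Kf\circ\ell$; here we apply Lemma \ref{lem:adj} to the maps \eqref{eq:defects}. As $\lambda$ only sees components in $\Gamma^{\geq2}$, all three claims follow from Lemmas \ref{lem:weights}(1) and \ref{lem:linear}.
\end{proof}

\subsection{Small algebras}
We now cut $C_rV$ down to a complex of finite type.

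\begin{construction}[Dold--Puppe divided powers]
Let $V$ be a complex, so that $KV$ is a simplicial-cosimplicial module. The $s$-th column of its normalised bicomplex is $\sigma_{\leq0}(E_s\otimes V)$, where $E_s=N_s\Hom(N_*\Delta^\bullet,\ZZ)$. We have $E_0=\ZZ$. For $s\geq1$, counting ranks shows that $E_s$ is $\ZZ$ in degrees $1-s$ and $-s$ and vanishes elsewhere. It is acyclic because simplices are contractible.

Let $HV\subset KV$ correspond to the sub-bicomplex consisting of the column $s=0$ and of the cycles of degree $0$ in each column $s\geq1$. Then $\varepsilon\colon\Tot HV\to V$ is an isomorphism. In other words, this bicomplex is $V$ laid out along the two axes. We define
\[
\Gamma^r_\Delta V=\Tot\Gamma^rHV .
\]
\end{construction}

\begin{remark}[Explicit formula]\label{rem:finite}
The Dold--Kan decomposition reads
\[
(HV)^c_s=V_0\ \oplus\bigoplus_{\emptyset\neq I\subseteq\{1,\dots,s\}}V_{|I|}\ \oplus\bigoplus_{\emptyset\neq J\subseteq\{1,\dots,c\}}V_{-|J|}.
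\]
So $\Gamma^r(HV)^c_s$ is a sum of tensor products of divided powers of the $V_n$. Normalisation retains those summands in which the sets $I$ that occur cover $\{1,\dots,s\}$ and the sets $J$ that occur cover $\{1,\dots,c\}$. Hence there are only finitely many summands with given input degrees. In particular, $\Gamma^r_\Delta$ preserves bounded complexes of finitely generated free modules.
\end{remark}

\begin{lemma}\label{lem:contraction}
For each $r\geq1$, there are natural endomorphisms $\pi$ and $h$ of $C_rV$, of degrees $0$ and $1$, such that $\pi$ is a chain projector onto the subcomplex $\Gamma^r_\Delta V$ and
\[
\partial h+h\partial=1-\pi,\qquad\qquad h^2=h\pi=\pi h=0 .
\]
They preserve weights if $V$ is a weighted complex. In particular, $\varepsilon\colon C_1V\to V$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
For $s\geq1$, the complex $E_s\otimes V$ is naturally a sum of shifted cones of the identity maps of the $V_n$. Its truncation $\sigma_{\leq0}$ is therefore the sum of its cycles of degree $0$ and a naturally contractible complex. By the Dold--Kan correspondence in both directions, $(HV)_s$ is a natural cosimplicial deformation retract of $(KV)_s$ for each $s$. This property survives applying $\Gamma^r$ levelwise.

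Normalisation in $s$ is a natural direct summand. So the projection $q\colon C_rV\to Q=C_rV/\Gamma^r_\Delta V$ has a natural graded section $j$, and $Q$ has a natural operator $h_0$ which preserves $s$ and satisfies $\delta h_0+h_0\delta=1$. The chain map $u=\partial h_0+h_0\partial$ is the identity plus a term lowering $s$. It is thus invertible, and $h_0u^{-1}$ contracts $Q$. Set
\[
h_1=jh_0u^{-1}q,\qquad\pi=1-\partial h_1-h_1\partial,\qquad h_2=(1-\pi)h_1(1-\pi),\qquad h=h_2\partial h_2 .
\]
Then $q\pi=0$ and $\pi$ is the identity on $\ker(q)$. The last two formulas are the standard way to enforce the side conditions. In each bidegree, all of these maps are integral combinations of maps $\Gamma^r(v)$, with $v$ a natural transformation between additive functors of $V$. Hence they preserve weights.
\end{proof}

We fix such $\pi$ and $h$. They can be chosen by formulas which do not depend on $R$.

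\begin{definition}[Small algebras]
An algebra is \emph{small} if $\lambda h=0$. Small algebras span the full subcategory $\LLs\subset\LL$.
\end{definition}

\begin{proposition}\label{prop:small}
Let $V$ be a complex, and let $m=(m_r\colon\Gamma^r_\Delta V\to V)_{r\geq2}$ be maps of degree $-1$. There is a unique $\lambda$ satisfying
\begin{equation}\label{eq:recursion}
\lambda=m\pi-\lambda D'h .
\end{equation}
The rule $m\mapsto\lambda$ is a bijection from the solutions of
\begin{equation}\label{eq:small}
dm_r+m_r\partial=-\lambda D'\big|_{\Gamma^r_\Delta V}\qquad(r\geq2)
\end{equation}
to the small algebra structures on $V$. A chain map between small algebras is a morphism if and only if it commutes with all $m_r$.
\end{proposition}
\begin{proof}
Equation \eqref{eq:recursion} is a natural recursion for $\lambda_r$ in terms of $m_r$ and $\lambda_2,\dots,\lambda_{r-1}$. This gives existence and uniqueness of $\lambda$, and the last assertion. It also gives $\lambda\pi=m\pi$ and $\lambda h=0$.

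Put $\Theta=d\lambda+\lambda D$. Whenever $\lambda h=0$, we have
\[
\Theta h=\lambda\partial h+\lambda D'h=\lambda-\lambda\pi+\lambda D'h .
\]
So the recursion implies $\Theta h=0$, and every small structure satisfies the recursion for its own restriction $m$. Equation \eqref{eq:small} says that $\Theta\pi=0$. It remains to deduce $\Theta=0$ from $\Theta\pi=\Theta h=0$.

Suppose that $\Theta$ vanishes on $C_{<n}V$. By \eqref{eq:eD} and Lemma \ref{lem:induct}(2), $\lambda D^2$ vanishes on $C_nV$. On $C_nV$ we therefore have $\Theta\partial=\Theta D=d\lambda D=d\Theta$, and hence $\Theta=\Theta(\pi+\partial h+h\partial)=d\Theta h=0$.
\end{proof}

For complexes in degrees $\leq0$, the choice of $h$ drops out.

\begin{corollary}\label{cor:coconn}
Let $V$ be a complex in degrees $\leq0$, with associated cosimplicial module $X=(KV)_0$. Small algebra structures on $V$ correspond to flat cofaces on $X$ with linear term $d^0$. Morphisms correspond to linear cosimplicial maps commuting with these cofaces.
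\end{corollary}
\begin{proof}
Here $HV$ is the constant simplicial object $X$, and $\Gamma_\Delta V=N\Gamma X$ is the column $s=0$ of $CV$. By Lemma \ref{lem:DK}, the maps $m$ correspond to cofaces $\ell$ on $X$ with linear term $d^0$. The coface on $KV$ defined by \eqref{eq:recursion} restricts to $\ell$ for $s=0$. Hence \eqref{eq:small} says that the normalisation of $\ell\ell-d^1\ell\colon\Gamma X\to X[2]$ vanishes.
\end{proof}

\begin{example}[Kuranishi maps]
Let $V$ be concentrated in degrees $0$ and $-1$. For degree reasons, $m_r$ is a map $\Gamma^rV_0\to V_{-1}$ and \eqref{eq:small} is vacuous. A small algebra structure on $V$ is thus a formal map $V_0\fto V_{-1}$ with linear term $d$.
\end{example}

\section{The homotopy theory of derived partition $L_\infty$-algebras}\label{sec:htpy}

Our aim is to show that $\LL$ and $\LLs$ are model categories with the same localisation, and that this localisation is monadic over $\QQ$.

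\subsection{Divided powers and tame weak equivalences}

\begin{reminder}[The tame model structure]\label{rem:tame}
For any $R$, chain complexes form a combinatorial model category whose weak equivalences are the tame ones, whose fibrations are the surjections, and whose cofibrations are the split inclusions with degreewise projective cokernel; see \cite{Bec} and \cite[Proposition 4.6]{BCN}. The generating cofibrations are the inclusions of bounded above complexes of finitely generated free modules into their cones. The generating trivial cofibrations have the form $0\to Z$ with $Z$ contractible. Thus $\QQ$ is the localisation of complexes of projective modules at the homotopy equivalences.

By a theorem of Neeman \cite[Theorem 8.6, Remark 2.15]{Nee}, a complex of projective modules is contractible if its tensor product with every module is acyclic. Applying this to the cone of the map from the Bousfield--Kan homotopy colimit to the colimit, we obtain:
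\begin{itemize}
\item[($*$)] If a filtered colimit of complexes of projective modules is degreewise projective, then it is also a colimit in $\QQ$.
\end{itemize}
\end{reminder}

For $\mu=(\mu_1,\dots,\mu_k)$ with sum $r\geq1$, write
\[
C_\mu(V_1,\dots,V_k)=\Tot\big(\Gamma^{\mu_1}KV_1\otimes\dots\otimes\Gamma^{\mu_k}KV_k\big).
\]
This is a natural summand of the complex $C_r(V_1\oplus\dots\oplus V_k)$.

\begin{proposition}\label{prop:sifted}
The functors $C_\mu$ preserve homotopy equivalences and complexes of projective modules. The induced functors $\QQ^{\times k}\to\QQ$ preserve sifted colimits.
\end{proposition}
\begin{proof}
It suffices to treat $C_r$, which clearly preserves complexes of projective modules. Consider a chain homotopy $V\to\Hom(N_*\Delta^1,V')$. For $t\colon[s]\to[1]$, the graph of $t$ and the Alexander--Whitney map give a chain map $N_*\Delta^s\to N_*\Delta^s\otimes N_*\Delta^1$, and hence a cosimplicial map $(KV)_s\to(KV')_s$. Together these form a simplicial homotopy. Applying $\Gamma^r$ and $\Tot$ turns it into a chain homotopy. So $C_r$ induces a functor $\Phi\colon\QQ\to\QQ$.

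A diagram in $\QQ$ indexed by a directed poset is represented by a projectively cofibrant diagram of complexes \cite[Proposition 1.3.4.25]{HA}. Since $C_r$ preserves strict filtered colimits, ($*$) shows that $\Phi$ preserves filtered colimits.

Next, $\Phi$ is $r$-excisive. A strongly cocartesian $(r+1)$-cube in $\QQ$ is represented by the iterated pushouts of $r+1$ split inclusions of complexes of projective modules. The underlying graded cube is $S\mapsto V\oplus\bigoplus_{i\in S}Z_i$. Applying $C_r$ gives a direct sum of graded cubes, each of which omits some $Z_i$ and is therefore constant in one direction. So the total cofibre is the totalisation of a bounded complex of complexes which is split exact on graded modules. Such a totalisation is contractible.

By Goodwillie calculus \cite[Section 6.1]{HA}, $\Phi$ is a finite extension of functors $X\mapsto L_j(X,\dots,X)_{h\Sigma_j}$, where $L_j$ is exact and preserves filtered colimits in each variable. Then $L_j$ preserves all colimits in each variable, so $\Phi$ preserves sifted colimits.
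\end{proof}

\subsection{Free algebras}

\begin{proposition}[Free extensions]\label{prop:free}
Let $A$ be an algebra and $A\subset V$ a split inclusion of complexes.
\begin{enumerate}
\item Among the chain maps from $V$ to an algebra which restrict to a morphism on $A$, there is an initial one $V\to F=F(A,V)$.
\item The complex $F$ has a natural exhaustive split filtration with graded pieces $G_1=V,G_2,G_3,\dots$. For $n\geq2$, the complex $G_n[1]$ has a natural finite split filtration. Its graded pieces are $C_nV/C_nA$ and finite sums of complexes $C_\mu(G_1,\dots,G_{n-1})$ with $\mu_m>0$ for some $m\geq2$.
\item The free algebra $TV=F(0,V)$ is a weighted algebra with $(TV)(1)=V$, and $\lambda\colon(C_{\geq2}TV)(n)[-1]\to(TV)(n)$ is an isomorphism for $n\geq2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a graded complement of $A$ in $V$. Define a weighted graded module by $F(1)=V$ and, for $n\geq2$,
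\[
F(n)=Z_n[-1],\qquad\text{where}\qquad(C_{\geq2}F)(n)=C_nA\oplus Z_n .
\]
This is a recursion, as $(C_{\geq2}F)(n)$ only involves $F(<n)$. Let $\lambda$ be the operation of $A$ on $C_nA$ and the tautological map on $Z_n$. Starting from the differential of $V$, define $d$ on $F(n)$ by
\[
d\lambda y=-\lambda Dy\qquad(y\in Z_n).
\]
This is legitimate by Lemma \ref{lem:induct}(1), and $d$ does not raise weights by Lemma \ref{lem:weights}(2). The same equation holds on $C_nA$ because $A$ is an algebra. So $d\lambda+\lambda D=0$, and $\varepsilon D^2=d^2\varepsilon$.

If $d^2=0$ on $F(<n)$, then Lemma \ref{lem:induct}(2) gives $d^2\lambda=\lambda D^2=0$ on $(CF)(n)$. Hence $d^2=0$ on $F(n)$, and $F$ is an algebra.

A chain map as in (1) has a unique extension $f$ to $F$ which commutes with $\lambda$. If $f$ commutes with $d$ on $F(<n)$, then Lemma \ref{lem:induct}(3) gives
\[
df\lambda=-\lambda D\,C(f)=-f\lambda D=fd\lambda\qquad\text{on }(CF)(n).
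\]
So $f$ is a morphism, which proves (1).

Filter $F$ by the subcomplexes $F(\leq n)$. A map of pairs $(A,V)$ induces a map commuting with $\lambda$, which preserves this filtration by induction. By Lemma \ref{lem:weights}(2), the associated graded $G$ is a weighted algebra, and its operations vanish on $C_{\geq2}A$. For $n\geq2$, the map $\lambda$ identifies $G_n[1]$ with the complex $(C_{\geq2}G)(n)/C_nA$. Filtering this by the index $r$ of $C_r$ gives (2). If $A=0$, the construction preserves weights, which gives (3).
\end{proof}

\subsection{The model structure}
The forgetful functor $U$ from $\LL$ to complexes creates limits and filtered colimits. The category $\LL$ is obtained from complexes by inserting a map between accessible functors and imposing an equation, so it is accessible \cite[Chapter 2]{AR}. Being complete, it is locally presentable.

\begin{proposition}\label{prop:model}
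The tame model structure transfers along $T\dashv U$ to a combinatorial model structure on $\LL$.
\end{proposition}
\begin{proof}
By the transfer theorem \cite[Lemma 2.3(1)]{SS}, it suffices to show that transfinite composites of maps $A\to A\sqcup TZ$ with $Z$ contractible are weak equivalences. We have $A\sqcup TZ=F(A,A\oplus Z)$. By Propositions \ref{prop:sifted} and \ref{prop:free}(2) and induction on $n$, the pieces $G_n$ with $n\geq2$ are contractible. So $A\to A\sqcup TZ$ is the inclusion of a summand of complexes with contractible complement. The same then holds for transfinite composites.
\end{proof}

\begin{proposition}\label{prop:monadic}
The functor $U\colon\LL\loc\to\QQ$ is monadic. Its monad $\mathbb{T}$ preserves sifted colimits, and sends a complex $V$ of projective modules to $TV$.
\end{proposition}
\begin{proof}
The functor $U$ is conservative, and its left adjoint is the derived functor of $T$. By the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{HA}, it suffices to show that $U$ preserves colimits indexed by $I$, where $I$ is $\Delta^{\op}$ or a directed poset.

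Call a functor from the cone $I^\rhd$ to complexes of projective modules \emph{good} if it gives a colimit diagram in $\QQ$. Good diagrams are closed under split extensions, cokernels of split inclusions, and transfinite composites of split inclusions. By Proposition \ref{prop:sifted}, they are closed under the functors $C_\mu$. So if $A\subset V$ is a diagram of pairs with $A$ and $V$ good, then $F(A,V)$ is good by Proposition \ref{prop:free}(2).

Every $I$-diagram in $\LL\loc$ is represented by a cell complex for the projective model structure on $\Fun(I,\LL)$, whose strict colimit is a homotopy colimit \cite[Propositions 1.3.4.24 and 1.3.4.25]{HA}. Extend each stage of this cell complex to $I^\rhd$ by its colimit. A cell attachment replaces a diagram $A$ by $F(A,V)$, where $V/A=I^\rhd(i,-)\otimes P$ for some $i\in I$ and some complex $P$ of free modules. This diagram $V/A$ is good. By transfinite induction, so is the whole cell complex.
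\end{proof}

\subsection{The cobar construction}
We next relate formal maps to strict morphisms. Let $\fh$ be an algebra. Let $X$ be either $K\fh$ or, if $\fh$ is concentrated in degrees $\leq0$, the constant simplicial object $H\fh=(K\fh)_0$. In both cases $X$ has a flat coface, and the inclusion $X\subset K\fh$ preserves it.

\begin{definition}[Families of formal maps]
Let $L$ be a simplicial set and $\fg$ an algebra. An \emph{$L$-family} from $X$ to $\fg$ consists of formal maps $f_t\colon X^c_s\fto(K\fg)^c_s$, for $t\in L_s$, which are compatible with the simplicial operators, with $\Delta_\perp$, and with $\ell$. Write $\Form(X,\fg)$ for the simplicial set of $\Delta^\bullet$-families.
\end{definition}

\begin{proposition}\label{prop:cobar}
The functor sending $\fg$ to the set of $L$-families is corepresented by an algebra $\Omega(X,L)$. Moreover:
\begin{enumerate}
\item The inclusion $\Tot X\to\Omega(X,\Delta^0)$ is a homotopy equivalence. So are the morphisms $\Omega(X,\Delta^s)\to\fh$ classifying the constant family at $X\subset K\fh$.
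\item If $\fh$ is degreewise projective, then $\Omega(X,\Delta^\bullet)$ is Reedy cofibrant. In this case $\Form(X,\fg)\simeq\Map_{\LL\loc}(\fh,\fg)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the complex $E=\Tot(\Gamma X\otimes R[L])$, with differential $D$. Let $E(n)$ be the graded summand coming from $\Gamma^nX$. Let $\fg$ be a pre-algebra. By Lemma \ref{lem:adj}, families $(f_t)$ which are compatible with everything except possibly $\ell$ correspond to maps $f\colon E\to\fg$ of degree $0$. Such a family induces $\tilde f\colon E\to C\fg$ with $\varepsilon\tilde f=f$. By \eqref{eq:defects} and Lemmas \ref{lem:linear} and \ref{lem:adj}, it is compatible with $\ell$ if and only if $\varepsilon(D\tilde f-\tilde fD)=0$, that is,
\begin{equation}\label{eq:closed}
df=fD-\lambda\tilde f .
\end{equation}
In this case $D\tilde f=\tilde fD$.

Define a weighted graded module by $\Omega(n)=E(n)\oplus(C_{\geq2}\Omega)(n)[-1]$. Let $f\colon E\to\Omega$ be the inclusion and let $\lambda$ be tautological. Define $d$ by \eqref{eq:closed} and by the recursion $d\lambda=-\lambda D$. Then $d^2f=\lambda(D\tilde f-\tilde fD)=0$. The two inductions in the proof of Proposition \ref{prop:free} now show that $\Omega=\Omega(X,L)$ is an algebra with the required universal property.

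(1) Let $L=\Delta^s$. For every $n\geq1$, the composite
\begin{equation}\label{eq:En}
(E(n),\partial)\longrightarrow\Tot\Gamma^nX\longrightarrow C_n\fh
\end{equation}
is a homotopy equivalence, because $\Delta^s$ is simplicially contractible and by Lemma \ref{lem:contraction}. In particular, so is $E(1)\to\fh$. Filter $\Omega$ by weight. It suffices to show that $\gr_n\Omega$ is contractible for $n\geq2$.

Up to a shift, $\gr_n\Omega$ is the cone of $\tilde f\colon(E(n),\partial)\to(C_{\geq2}\gr\Omega)(n)$. Suppose that $\gr_m\Omega$ is contractible for $2\leq m<n$. By Proposition \ref{prop:sifted}, both maps
\[
(C_{\geq2}\gr\Omega)(n)\longrightarrow C_n(E(1))\longrightarrow C_n\fh
\]
are then homotopy equivalences. Their composite with $\tilde f$ is \eqref{eq:En}. So $\tilde f$ is a homotopy equivalence too.

(2) The functor $L\mapsto\Omega(X,L)$ preserves colimits, so we must show that it sends an inclusion $L'\subset L$ to a cofibration. Let $E'\subset E$ be the corresponding subcomplex, and let $\Omega_n\subset\Omega$ be generated under $\lambda$ by $E'+E(\leq n)$. Thus $\Omega_0=\Omega(X,L')$. By \eqref{eq:closed} and Lemma \ref{lem:weights}(1), $d$ maps $E(n)$ into $\Omega_{n-1}+E(n)$. Inductively we find
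\[
\Omega_n=F\big(\Omega_{n-1},\,\Omega_{n-1}+E(n)\big),
\]
since both sides are freely generated under $\lambda$ by the same graded module. The quotient $E(n)/E'(n)$ is degreewise projective. Hence $\Omega_{n-1}\to\Omega_n$ is a pushout of the image of a cofibration under $T$. So $\Omega(X,\Delta^\bullet)$ is a cosimplicial resolution of $\fh$. It computes the mapping space because $\fg$ is fibrant.
\end{proof}

\subsection{Small and minimal models}

\begin{construction}[Changing coordinates]\label{cons:isotopy}
Let $\fg=(V,d,\lambda)$ be an algebra and $\varphi\colon C_{\geq2}V\to V$ a map of degree $0$. By Lemma \ref{lem:adj}, we obtain a formal automorphism $\Psi=\id+\varphi$ of $KV$ which commutes with the simplicial operators and with $\Delta_\perp$. The flat coface $\Psi\ell\Psi^{-1}$ defines an algebra $\fg'=(V,d,\lambda')$. By Proposition \ref{prop:cobar}(1), the formal maps $\id$ and $\Psi$ give weak equivalences
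\begin{equation}\label{eq:span}
\fg\longleftarrow\Omega(K\fg,\Delta^0)\longrightarrow\fg'.
\end{equation}
We have $(d\varepsilon+\lambda')\tilde\Psi=(\varepsilon+\varphi)D$. If $\varphi$ is supported on $C_nV$, this gives
\begin{equation}\label{eq:change}
\lambda'_r=\lambda_r\quad(r<n),\qquad\qquad\lambda'_n=\lambda_n+\varphi\partial-d\varphi .
\end{equation}
Successive changes of this kind for $n=2,3,\dots$ compose to a single change of coordinates, since the composite stabilises in each arity.
\end{construction}

\begin{proposition}\label{prop:smallmodel}
The tame model structure transfers to a combinatorial model structure on $\LLs$. The inclusion induces an equivalence $\LLs\loc\simeq\LL\loc$.
\end{proposition}
\begin{proof}
Take $\varphi=-\lambda_nh$ in \eqref{eq:change}. As $h\partial h=h$ and $h^2=0$, we get $\lambda'_nh=0$. Doing this for $n=2,3,\dots$ gives a functor $\fg\mapsto\fg^\flat$ from $\LL$ to $\LLs$. It does not change underlying complexes, and it is the identity on $\LLs$. The change of coordinates is natural in $\fg$, hence so is the zigzag \eqref{eq:span} from $\fg$ to $\fg^\flat$. This proves the second claim.

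The subcategory $\LLs$ is closed under limits and filtered colimits, so it is reflective and locally presentable \cite[Theorem 2.48]{AR}. All of its objects are fibrant. Applying $(-)^\flat$ to a path object in $\LL$ of a small algebra gives a path object in $\LLs$. Quillen's path object argument \cite[Lemma 2.3(2)]{SS} now provides the model structure.
\end{proof}

\begin{corollary}[Minimal models]\label{cor:minimal}
Let $\fg$ be an algebra with underlying complex $V\oplus Z$, where $Z$ is contractible. Then $\fg$ is weakly equivalent to a small algebra with underlying complex $V$. In particular, every algebra over a field is weakly equivalent to a small algebra with $d=0$.
\end{corollary}
\begin{proof}
Let $e$ be the projector onto $V$. The idempotent $P(\psi)=e\psi C_n(e)$ of the complex $\Hom(C_n\fg,\fg)$ is homotopic to the identity, so $\ker(P)$ is acyclic.

Suppose that $P$ fixes $\lambda_r$ for all $r<n$. Then $e$ is an endomorphism of the pre-algebra with operations $\lambda_2,\dots,\lambda_{n-1}$, so $P$ fixes the restriction of $\lambda D'$ to $C_n\fg$. By \eqref{eq:master}, $\lambda_n-P\lambda_n$ is a cycle in $\ker(P)$, and hence equals $d\varphi-\varphi\partial$ for some $\varphi$. By \eqref{eq:change}, a change of coordinates replaces $\lambda_n$ by $P\lambda_n$.

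In the limit, $V$ is a subalgebra whose inclusion is a weak equivalence. It remains to apply $(-)^\flat$.
\end{proof}

\section{Koszul duality and partition Lie algebras}\label{sec:koszul}

It remains to identify the monad $\mathbb{T}$ of Proposition \ref{prop:monadic}. We first characterise $\PLie{R}$ without using coherence. We then compare the two monads by dualising almost free resolutions.

\subsection{The partition Lie monad over a general ring}
Let $\CAlg$ be the $\infty$-category of nonunital simplicial commutative $R$-algebras. Derived indecomposables and trivial algebras form an adjunction $\cot\colon\CAlg\rightleftarrows\Mod_{R,\geq0}:\triv$.

The comonad $\cot\circ\triv$ preserves the subcategory $\APerf_{R,\geq0}$ of connective almost perfect modules. Indeed, it preserves geometric realisations, so it is enough to consider $R^n$. Its value on $R^n$ is obtained by base change from the cotangent complex of the finitely generated ring $\ZZ\oplus\ZZ^n$, which is almost perfect.

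\begin{notation}
Let $\mathbf{D}$ be the ordinary category of complexes of finitely generated free modules in degrees $\leq0$, and let $\DD\subset\QQ$ be the full subcategory on its essential image. Dualising complexes of projective modules gives a functor $(-)^\vee\colon\Mod_{R,\geq0}^{\op}\to\QQ$, which restricts to an equivalence $\APerf_{R,\geq0}^{\op}\simeq\DD$.

Let $\CAlg'\subset\CAlg$ consist of those $A$ for which $\cot(A)$ is almost perfect. The functor $\cot(-)^\vee\colon(\CAlg')^{\op}\to\DD$ has the left adjoint $V\mapsto\triv(V^\vee)$. We write $\mathbb{M}$ for the resulting monad on $\DD$.
\end{notation}

\begin{proposition}\label{prop:unique}
Up to contractible choice, $\mathbb{M}$ has at most one extension to a sifted-colimit-preserving monad on $\QQ$.
\end{proposition}
\begin{proof}
The functor $j\colon\mathbf{D}\to\QQ$ induces an adjunction $j_!\colon\mathcal{P}(\mathbf{D})\rightleftarrows\QQ:j^*$, where $\mathcal{P}$ denotes presheaves of spaces. We claim that its counit is an equivalence.

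For a complex $X$, let $y(X)$ be the presheaf of sets of chain maps into $X$. Suppose that $X$ is free on a chosen basis and lies in degrees $\leq0$. Then $X$ is the filtered union of the subcomplexes spanned by finitely many basis vectors in each degree. Every map from an object of $\mathbf{D}$ lands in one of these, as one sees by descending from degree $0$. So $j_!y(X)\simeq X$ by ($*$).

Now represent $V\in\QQ$ by a complex of free modules, and put $V^s=\Hom(N_*\Delta^s,V)$. This is a simplicial resolution of $V$, so $j^*V\simeq|y(V^\bullet)|=|y(\sigma_{\leq0}V^\bullet)|$. The counit at $V$ is therefore the map $|\sigma_{\leq0}V^\bullet|\to|V^\bullet|\simeq V$. This is $\varepsilon\colon C_1V\to V$, and the claim follows from Lemma \ref{lem:contraction}.

Thus $V$ is the colimit of $j$ over $\mathbf{D}\times_{\QQ}(\QQ)_{/V}$. This $\infty$-category is sifted, as it has finite coproducts. Every sifted-colimit-preserving functor $\Phi$ on $\QQ$ is therefore the left Kan extension of $\Phi j$. Moreover, $\mathbf{D}\to\DD$ is a localisation, by \cite[Proposition 1.3.4.5]{HA} applied to $\mathbf{D}^{\op}$. It follows that restriction to $\DD$ is fully faithful on sifted-colimit-preserving functors. On endofunctors preserving $\DD$ it is also monoidal, which gives the result.
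\end{proof}

\begin{definition}[The derived partition Lie monad]
We write $\PLie{R}$ for the sifted-colimit-preserving extension of $\mathbb{M}$ to $\QQ$. Its existence is part of Theorem \ref{thm:monad}.
\end{definition}

\begin{remark}[The coherent case]
If $R$ is coherent, then $\QQ$ is the $\infty$-category of pro-coherent modules, and $\DD$ consists of the dually almost perfect modules of tor-amplitude $\leq0$ \cite[Corollary 4.18, Remark 4.21]{BCN}. The monad of the derived partition Lie PD operad preserves sifted colimits and restricts to $\mathbb{M}$ \cite[Proposition 3.87, Corollary 3.89]{BCN}. So our definition agrees with that of \cite{BCN}, and over a field with that of \cite{BM}.
\end{remark}

\subsection{Explicit Koszul duality}
Write $S=\bigoplus_{r\geq1}\Sym^r$ for the free nonunital commutative algebra functor.

\begin{definition}[Almost free algebras]\label{def:almostfree}
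A nonunital simplicial commutative algebra $A$ is \emph{almost free} if $A_c=S(W_c)$ for projective modules $W_c$ which are preserved by the operators from $\Delta_\perp$. It is of \emph{finite type} if each $W_c$ is finitely generated.
\end{definition}

In this situation, $W\cong A/A^2$ is a simplicial module representing $\cot(A)$.

\begin{construction}[The Koszul dual algebra]\label{cons:dual}
Let $A=S(W)$ be almost free and put $X^c=\Hom_R(W_c,R)$. An element of $S(W_c)$ defines a formal map $X^c\fto R$ by evaluation. Define $\ell\colon X^c\fto X^{c+1}$ by
\[
\ell(x)(w)=(d_0w)(x).
\]
As a linear map, this is $\Gamma X^c\to S(W_c)^\vee\to W_{c+1}^\vee$. We have $a\circ\ell=d_0a$ for all $a\in S(W_{c+1})$, since this holds on generators. The simplicial identities of $A$ therefore show that $\ell$ is a flat coface. By Corollary \ref{cor:coconn}, we obtain a small algebra $\mathfrak{d}(A)$ with underlying complex $(NW)^\vee$. It is functorial for maps which preserve the generators $W$.

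Now let $A$ be any nonunital simplicial commutative algebra which is levelwise projective as a module. Let $B(A)\to A$ be the diagonal of its cotriple resolution, so that $B(A)_c=S(S^{\circ c}A_c)$ and $d_0$ multiplies the two outer copies of $S$. This map is a weak equivalence, and $B(A)$ is functorially almost free on $W(A)_c=S^{\circ c}A_c$. Put $\fD(A)=\mathfrak{d}(B(A))$. Weak equivalences of such algebras $A$ induce homotopy equivalences on $NW(A)$, so we obtain a functor
\[
\fD\colon\CAlg^{\op}\longrightarrow\LL\loc\qquad\text{with}\qquad U\fD\simeq\cot(-)^\vee .
\]
\end{construction}

\begin{proposition}\label{prop:trivfree}
For $V\in\mathbf{D}$, the unit $V\to\cot(\triv V^\vee)^\vee$ extends to a weak equivalence $TV\to\fD(\triv V^\vee)$.
\end{proposition}
\begin{proof}
Let $A$ be the simplicial module corresponding to $V^\vee$, with zero multiplication and placed in weight $1$. Then $B=B(A)$ and $W=W(A)$ are weighted, and each weight is levelwise finitely generated free. We have $W(1)=A$, and $NB(n)$ is contractible for $n\geq2$.

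Put $X=\bigoplus_nW(n)^\vee$, so that $(\Gamma X)(n)=B(n)^\vee$. Dualising $d_0$ in each weight gives a flat coface on $X$. By Corollary \ref{cor:coconn}, we obtain a small algebra $\fg$ and a morphism
\[
\fg=\bigoplus_n\big(NW(n)\big)^\vee\longrightarrow\prod_n\big(NW(n)\big)^\vee=\fD(A).
\]
Since $\cot(A)=\bigoplus_nNW(n)$ is almost perfect, the connectivity of $NW(n)$ tends to infinity. These complexes of projective modules are thus homotopy equivalent to complexes starting in degrees that tend to infinity. Hence $\fg\to\fD(A)$ is a homotopy equivalence.

The algebra $\fg$ is weighted, because $\pi$ and $h$ preserve weights. The unit is the inclusion of $\fg(1)=V$. It remains to show that $TV\to\fg$ is a homotopy equivalence in every weight.

Let $n\geq2$. The column $s=0$ of $((C\fg)(n),D)$ is the subcomplex $(\Gamma_\Delta\fg)(n)=(NB(n))^\vee$, which is contractible. Its inclusion is a homotopy equivalence, as we see by filtering by $r$ and using Lemma \ref{lem:contraction}. So $(C\fg)(n)$ is contractible. But this complex is the cone of a map $(C_{\geq2}\fg)(n)[-1]\to(C_1\fg)(n)$, whose composite with the homotopy equivalence $\varepsilon$ is $\lambda$ by \eqref{eq:eD}. Therefore
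\[
\lambda\colon(C_{\geq2}\fg)(n)[-1]\longrightarrow\fg(n)
\]
is a homotopy equivalence. The same holds for $TV$ by Proposition \ref{prop:free}(3).

Suppose that $TV\to\fg$ is a homotopy equivalence in weights $<n$. Filtering by $r$ and using Proposition \ref{prop:sifted}, we find that $(C_{\geq2}TV)(n)\to(C_{\geq2}\fg)(n)$ is a homotopy equivalence. Hence so is $(TV)(n)\to\fg(n)$.
\end{proof}

\begin{theorem}\label{thm:monad}
For every commutative ring $R$, the monad $\mathbb{T}$ preserves $\DD$ and restricts to $\mathbb{M}$. Hence $\PLie{R}$ exists and is equivalent to $\mathbb{T}$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:trivfree}, $\mathbb{T}$ preserves $\DD$. So the restriction $U^{-1}(\DD)\to\DD$ of $U$ has a left adjoint, with monad $\mathbb{T}|_{\DD}$. The functor $\fD\colon(\CAlg')^{\op}\to U^{-1}(\DD)$ commutes with the right adjoints to $\DD$. It therefore induces a map of monads $\mathbb{T}|_{\DD}\to\mathbb{M}$, as these are the endomorphism algebras of the two right adjoints \cite[Lemma 4.7.3.1]{HA}. Its value at $V$ is the weak equivalence of Proposition \ref{prop:trivfree}. The last claim follows from Propositions \ref{prop:monadic} and \ref{prop:unique}.
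\end{proof}

By construction, this equivalence identifies $\fD(A)$, for $A\in\CAlg'$, with the usual Koszul dual partition Lie algebra of $A$.

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Theorem \ref{thmA} follows from Propositions \ref{prop:model} and \ref{prop:monadic} and Theorem \ref{thm:monad}. For Theorem \ref{thmB}, we add Propositions \ref{prop:small} and \ref{prop:smallmodel}.
\end{proof}

\subsection{Maurer--Cartan spaces}
Let $A=S(W)$ be almost free of finite type. For a module $M$, put $M\mathbin{\widehat{\otimes}}A_c=\prod_{r\geq1}M\otimes\Sym^rW_c$. This is the set of formal maps $W_c^\vee\fto M$.

\begin{definition}[Maurer--Cartan spaces]
For an algebra $\fg$, the set $\MC_s(\fg,A)$ consists of the families $x_c\in(K\fg)^c_s\mathbin{\widehat{\otimes}}A_c$ which satisfy \eqref{eq:MC}, as well as $(u\otimes1)x_c=(1\otimes u^*)x_{c'}$ for all $u\colon[c]\to[c']$ in $\Delta_\perp$.
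\end{definition}

\begin{proof}[Proof of Theorem \ref{thmC}]
Apply Proposition \ref{prop:cobar} to $\fh=\mathfrak{d}(A)$ and $X=H\fh=W^\vee$. As $X$ is constant in the simplicial direction, a $\Delta^s$-family from $X$ to $\fg$ is a family of formal maps $X^c\fto(K\fg)^c_s$ compatible with $\Delta_\perp$ and $\ell$. Thus
\[
\MC_\bullet(\fg,A)=\Form(X,\fg)=\Hom_{\LL}\big(\Omega(X,\Delta^\bullet),\fg\big).
\]

The map $B(A)\to A$ dualises to formal maps $X^c\fto W(A)_c^\vee$ compatible with $\Delta_\perp$ and $\ell$. These define a morphism $\Omega(X,\Delta^0)\to\fD(A)$. Its restriction to $\Tot X$ is dual to $NW(A)\to NW$, which is a homotopy equivalence since both sides compute $\cot(A)$. By Proposition \ref{prop:cobar}, $\Omega(X,\Delta^\bullet)$ is therefore a cosimplicial resolution of $\fD(A)$, which proves the formula. It is natural in $A$ because $\Omega(X,L)$ is functorial for formal maps in $X$.
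\end{proof}

\subsection{The absence of an operadic model}
We conclude by explaining why the chain models of \cite{BCN} for spectral partition Lie algebras have no literal analogue in the derived setting.

\begin{proposition}\label{prop:nogo}
Let $k$ be a field of characteristic $p>0$. There is no symmetric sequence $P$ of chain complexes such that
\[
\PLie{k}(V)\simeq\bigoplus_r\big(P(r)\otimes V^{\otimes r}\big)_{\Sigma_r}
\]
for all complexes $V$. The same holds with invariants in place of coinvariants.
\end{proposition}
\begin{proof}
Replacing $V$ by $V[-2]$ merely shifts each summand on the right. So the homology of the right-hand side has the same total dimension for $V=k[-1]$ and $V=k[-3]$.

By Propositions \ref{prop:sifted} and \ref{prop:free}, the first weight $n\geq2$ in which $TV$ is not acyclic is the first $n\geq2$ for which $C_nV$ is not acyclic. For $V=k[-m]$ with $m\geq1$, the complex $C_nV\simeq\Gamma^n_\Delta V$ is dual to the $n$-th derived symmetric power of $k[m]$. By the Dold--Thom theorem, the sum of these powers over $n\geq0$ computes $H_*(K(\ZZ,m);k)$. For $m=1$, only $n=0$ and $n=1$ contribute. For $m=3$, there is a further class in degree $2p+1$. Hence the homology of $\PLie{k}(k[-1])$ is one-dimensional, while that of $\PLie{k}(k[-3])$ is not.
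\end{proof}

\end{document}
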